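\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ii{\mathrm{i}}

\begin{document}

\title{Minors, theta functions and flat deformations of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feigin and Odesskii found a flat deformation of the algebra with relations $x_ix_{i+1}\cdots x_{i+k-1}=0$. We extend their theorem to the relations given by $k$-element antichains for any numerical semigroup with two generators, and prove that in their case there are no other shift-invariant flat deformations. We also construct elliptic deformations of the wheel relations and prove their three conjectures, the first under the condition that its leading coefficients do not vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_i$, $i\in\Z$, be commuting variables, and let $I_0$ be a monomial ideal stable under the shift $x_i\mapsto x_{i+1}$. Adding further terms to the generators of $I_0$ usually makes the quotient smaller. If it does not, the deformation is called flat.\footnote{Precise definitions are in Section 2. Statements of \cite{FO} are numbered as in the arXiv version of September 2017.} The main theorem of Feigin and Odesskii \cite[Theorem 5.2]{FO} gives, for each $k\ge2$, a flat deformation of the relations $x_ix_{i+1}\cdots x_{i+k-1}=0$. In this paper their deformation appears as the case $(m,n)=(k,k+1)$ of a series indexed by three integers $m,n,k$.

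\subsection{Two examples}

For $k=2$ the relations of \cite{FO} are
$$x_ix_{i+1}-qx_{i-2}x_{i+3}-q^2x_{i-3}x_{i+4}+q^5x_{i-5}x_{i+6}+\dots=0.$$
The first new member of our series is a flat deformation of $x_ix_{i+1}=x_ix_{i+3}=0$:
\begin{align*}
x_ix_{i+1}-q^2x_{i-4}x_{i+5}-q^3x_{i-5}x_{i+6}+q^9x_{i-9}x_{i+10}+\dots&=0,\\
x_ix_{i+3}-qx_{i-2}x_{i+5}-q^4x_{i-5}x_{i+8}+q^7x_{i-7}x_{i+10}+\dots&=0.
\end{align*}
The forbidden differences of indices have a common origin. The semigroup generated by $2,3$ misses only the positive integer $1$, and the semigroup generated by $2,5$ misses only $1$ and $3$.

\subsection{Minors}

For coprime $m,n$ consider the $m\times n$ matrix with entries
\begin{equation}\label{X}
X_{a,b}(z)=\sum_{j\equiv a\ (m),\ j\equiv b\ (n)}x_jz^j,\qquad a\in\Z/m,\quad b\in\Z/n.
\end{equation}
We show that the coefficients of its $k\times k$ minors are a flat deformation of the monomials $x_{\alpha_1}\cdots x_{\alpha_k}$ in which no two indices differ by an element of the semigroup generated by $m,n$. The parameter $q$ is introduced by rescaling the variables.

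Minors of an ordinary generic matrix form a Gr\"obner basis \cite{St}. We adapt the proof of this fact by Sturmfels and Sullivant \cite{SS}, which combines the secant method of Simis and Ulrich with Dilworth's theorem. Coefficients of maximal minors of polynomial matrices were studied in \cite{SoS} as generators of a subalgebra. Linshaw and Song \cite{LS} found a basis for functions on the arc space of a determinantal variety. Their basis consists of products of derivatives of minors, whereas flatness requires a basis of monomials in the $x_i$.

\subsection{Connections with wheel conditions and difference operators}

Put $G(z)=\sum_i x_iz^i$. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} used Macdonald polynomials to find a monomial basis of the algebra with relations
\begin{equation}\label{wheel}
G(z)G(tz)\cdots G(t^{k-1}z)=0,
\end{equation}
and of algebras with more general wheel relations. It was suggested in \cite[Section 1.3]{FO} that (\ref{wheel}) can be deformed further, by substituting $G(t^jz)$ for $x_j$ in the deformation of $x_0\cdots x_{k-1}$. Flatness for $k=2$ is Conjecture 5.1 of that paper. We prove flatness for every $k$.

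The tool is the commuting family of elliptic Ruijsenaars operators \cite{R}, restricted to partitions as by van Diejen and G\"orbe \cite{DG}. For generic parameters the symmetric polynomials that arise are elliptic analogues of Macdonald polynomials; see \cite{MMZ} and the references there. We specialize them at a resonance, as \cite{FJMM} does in the trigonometric case. A different truncation, leading to fusion rings, is studied in \cite{DG}.

\subsection{Plan of the paper and main results}

Section 2 fixes the notation. Section 3 gives a criterion of flatness in terms of symmetric Laurent polynomials.

In Section 4 we prove that the minors of (\ref{X}) define a flat deformation for all $m,n,k$ (Theorem 4.1). We then classify the shift-invariant flat deformations of $x_i\cdots x_{i+k-1}=0$ (Theorem 4.2). For $k=2$ this classification was found experimentally in \cite{FO}.

In Section 5 we construct elliptic deformations of the algebras of \cite{FJMM} (Theorem 5.1) and compute the relations in the case (\ref{wheel}) (Theorem 5.2). We also prove a fermionic theorem which contains Conjectures 5.2 and 5.3 of \cite{FO} (Theorem 5.3).

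Section 6 lists some questions that remain open.

\section{Notations and conventions}

{\bf The algebra $A$.} For $\lambda\in\Z^l$ put $x_\lambda=x_{\lambda_1}\cdots x_{\lambda_l}$ and $|\lambda|=\sum\lambda_a$. This monomial has degree $l$ and bidegree $(|\lambda|,l)$. As in \cite{FO}, $A=\oplus A_{d,l}$, where $A_{d,l}$ consists of all infinite linear combinations of monomials of bidegree $(d,l)$. The cut-off ideal $C_N$ consists of combinations of monomials having an index greater than $N$. The spaces $(A/C_N)_{d,l}$ are finite-dimensional.

\medskip
{\bf Weight and dominance.} The weight of $x_\lambda$ is $w(\lambda)=\sum\lambda_a^2$. In each degree there are finitely many monomials of bounded weight. For monomials of equal bidegree we write $x_\lambda\le x_\mu$ if, for every $s$, the sum of the $s$ largest entries of $\lambda$ is at most that of $\mu$. Equivalently,
\begin{equation}\label{dom}
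\sum_a\max(\lambda_a-c,0)\le\sum_a\max(\mu_a-c,0)\qquad\text{for all }c\in\Z.
\end{equation}
This is the usual dominance order. It is compatible with multiplication. When a monomial increases, its weight strictly increases and its largest index does not decrease.

\medskip
{\bf Deformations.} Let $I_0$ be generated by a set of monomials $x_\alpha$ of degree $k$. Monomials outside $I_0$ are called {\em standard}. A {\em deformation} of $I_0$ is an ideal $I$ generated by homogeneous elements
$$y_\alpha=x_\alpha+(\text{monomials of greater weight}).$$
This is the class considered in \cite[Section 4.2]{FO}. The space $I_{d,l}$ consists of all infinite combinations of products $y_\alpha x_\rho$ of bidegree $(d,l)$; each monomial occurs in finitely many of these products. The deformation is {\em triangular} if all the additional monomials in $y_\alpha$ are $>x_\alpha$, and {\em shift-invariant} if the shift permutes the $y_\alpha$. It is {\em flat} if
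$$\dim\big(A/(I+C_N)\big)_{d,l}=\dim\big(A/(I_0+C_N)\big)_{d,l}$$
for all $d,l$ and $N\gg0$. A rescaling $x_j\mapsto s^{j^2}x_j$, $s\ne0$, preserves flatness.

\medskip
{\bf Theta functions.} For $|q|<1$ put
$$g(z)=\sum_{s\in\Z}(-1)^sq^{s(s-1)/2}z^s,\qquad [u]=e^{-\pi\ii u}g(e^{2\pi\ii u}).$$
Up to a constant, $[u]$ is the odd Jacobi theta function, or $\sin\pi u$ if $q=0$. Its zeros are simple and form the group $L=\Z+\tau\Z$, where $q=e^{2\pi\ii\tau}$. For $q=0$ we have $L=\Z$. The rational span of $L$ is denoted by $\Q L$.

\section{Dual functional realization}

We use the description of dual spaces by symmetric polynomials, which goes back to Feigin and Stoyanovsky \cite{FS}. For a symmetric Laurent polynomial $F(z_1,\dots,z_l)$, let $\langle x_\lambda,F\rangle$ be the coefficient of $z^\lambda=z_1^{\lambda_1}\cdots z_l^{\lambda_l}$ in $F$. Since $F$ has finitely many terms, the pairing extends to infinite sums. We say that $F$ has {\em top monomial} $x_\lambda$ if $\langle x_\lambda,F\rangle\neq0$, and $\langle x_\mu,F\rangle=0$ unless $x_\mu\le x_\lambda$.

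\medskip
{\bf Lemma 3.1.} Let $I$ be a deformation of $I_0$.

(a) The standard monomials outside $C_N$ span $A/(I+C_N)$.

(b) If $I$ is flat, the part of lowest weight of any nonzero homogeneous element of $I$ lies in $I_0$.

(c) Let $I$ be triangular. Suppose that each standard monomial is the top monomial of a symmetric Laurent polynomial orthogonal to all products $y_\alpha x_\rho$ of the same degree. Then the monomials in (a) form a basis for every $N$. In particular, $I$ is flat.

{\bf Proof.} Take $f\in A_{d,l}$. In order of increasing weight, replace each nonstandard monomial $x_\alpha x_\rho$ by $(x_\alpha-y_\alpha)x_\rho$. Every coefficient changes finitely many times, so we obtain a combination $f'$ of standard monomials with $f-f'\in I$. This proves (a).

If $I$ is flat, the monomials in (a) of bidegree $(d,l)$ are independent for all large $N$. Hence $f\in I$ implies $f'=0$. The procedure does not change the coefficients of standard monomials in the lowest weight of $f$, and (b) follows.

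For (c), let $h$ be a homogeneous combination of standard monomials outside $C_N$, and suppose that $h-f\in I$ with $f\in C_N$. Triangularity gives $f'\in C_N$. The element $h-f'\in I$ contains only standard monomials. If it is nonzero, choose a minimal monomial in it. The polynomial with this top monomial is not orthogonal to $h-f'$, a contradiction. Thus $h=f'\in C_N$, and so $h=0$. $\Box$

\section{Flat deformations of algebras with antichain relations}

\subsection{Algebras attached to a semigroup}

Fix coprime $m,n$ and $2\le k\le\min(m,n)$. Let $\Gamma=\{ma+nb:\ a,b\in\Z_{\ge0}\}$. An {\em antichain} is a set of integers no two of which differ by an element of $\Gamma$. Its elements are distinct modulo $m$ and distinct modulo $n$. Let $I_0$ be generated by the monomials $x_\alpha$, where $\alpha=(\alpha_1<\dots<\alpha_k)$ runs over the antichains with $k$ elements.

Denote by $\Omega(\alpha)$ the set of $\beta\in\Z^k$ such that, for some $\sigma\in S_k$,
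$$|\beta|=|\alpha|,\qquad \beta_a\equiv\alpha_a\pmod m,\qquad \beta_a\equiv\alpha_{\sigma(a)}\pmod n.$$
The permutation $\sigma$ is unique, and we write $\varepsilon(\beta)$ for its sign. Different $\beta\in\Omega(\alpha)$ give different monomials. Put
\begin{equation}\label{y}
y_\alpha(q)=\sum_{\beta\in\Omega(\alpha)}\varepsilon(\beta)\,q^{p(\beta)}x_\beta,\qquad p(\beta)=\frac{w(\beta)-w(\alpha)}{2mn}.
\end{equation}
Thus $y_\alpha(1)$ is the coefficient of $z^{|\alpha|}$ in the minor $\det\big(X_{\alpha_a,\alpha_b}(z)\big)$ of (\ref{X}).

\medskip
{\bf Theorem 4.1.} For every $q\in\C$ the elements (\ref{y}) generate a flat, triangular, shift-invariant deformation $I_q$ of $I_0$. If $q\ne0$, then $I_q\ne I_0$.

\medskip
The proof uses two lemmas.

\medskip
{\bf Lemma 4.1.} Let $\beta\in\Omega(\alpha)$, $\beta\ne\alpha$. Then $x_\beta$ is standard, $x_\beta>x_\alpha$, and $p(\beta)$ is a positive integer.

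{\bf Proof.} Suppose first that the entries of some $\beta\in\Omega(\alpha)$ form an antichain. Consider
$$R_\beta=\{(a,b)\in\Z^2:\ mb-na\ \text{is an entry of }\beta\}.$$
The projections $P,Q$ of $R_\beta$ to the two axes are periodic sets. They depend only on the sets of residues of the entries modulo $m$ and modulo $n$, so they are the same as for $\alpha$. Two distinct points $(a,b),(a',b')\in R_\beta$ with $a'\le a$ and $b'\ge b$ would give entries differing by a nonzero element of $\Gamma$. Hence $R_\beta$ is the graph of an increasing bijection $\phi_\beta:P\to Q$, and
$$|\beta|=\sum_{a\in P,\ 0\le a<m}\big(m\phi_\beta(a)-na\big).$$
Both $P$ and $Q$ are isomorphic to $\Z$ as ordered sets. So of two different increasing bijections, one is everywhere greater than the other. Now $|\beta|=|\alpha|$ forces $\phi_\beta=\phi_\alpha$ and $\beta=\alpha$. This proves the first assertion.

If $\beta\ne\alpha$, we therefore have $\beta_i-\beta_j=ma+nb$ for some $i\ne j$ and $a,b\ge0$. Since the residues are distinct, $a,b>0$. Replace $(\beta_i,\beta_j)$ by
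$$(\beta_i-ma,\ \beta_j+ma)=(\beta_j+nb,\ \beta_i-nb).$$
The new vector lies in $\Omega(\alpha)$. Its monomial is strictly smaller, and its weight is smaller by $2mn\cdot ab$. After finitely many such steps we reach $\alpha$. $\Box$

\medskip
{\bf Lemma 4.2.} Let $U,V$ be Laurent polynomials in $z_1,\dots,z_l$, where $l\ge k$, and let $U$ be symmetric in $z_i,z_j$ for some $i<j\le k$. Fix $\rho\in\Z^{l-k}$. If $c_\beta$ is the coefficient of $z^{(\beta,\rho)}$ in $U(z_1^m,\dots,z_l^m)V(z_1^n,\dots,z_l^n)$, then $\sum_{\beta\in\Omega(\alpha)}\varepsilon(\beta)c_\beta=0$.

{\bf Proof.} Write $U=\sum U_\mu z^\mu$ and $V=\sum V_\nu z^\nu$. Our sum is $\sum\varepsilon(\beta)U_\mu V_\nu$, taken over pairs $\mu,\nu$ such that $m\mu+n\nu=(\beta,\rho)$ with $\beta\in\Omega(\alpha)$. Interchange $\mu_i$ and $\mu_j$. This preserves $U_\mu$, $\rho$, $|\beta|$ and all residues modulo $m$. It interchanges the residues of $\beta_i,\beta_j$ modulo $n$, and so reverses $\varepsilon(\beta)$. The terms cancel in pairs. $\Box$

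\medskip
{\bf Proof of Theorem 4.1.} Shift invariance is clear. Lemma 4.1 gives triangularity, and shows that $y_\alpha(q)\notin I_0$ for $q\ne0$. Flatness is trivial for $q=0$. A rescaling with $s^{2mn}=q$ reduces any other $q$ to $q=1$, where we apply Lemma 3.1(c).

Let $x_\lambda$ be standard, with $\lambda_1\ge\dots\ge\lambda_l$. Order the positions $1,\dots,l$ by declaring that $a$ precedes $b$ if $a<b$ and $\lambda_a-\lambda_b\in\Gamma$. There are no $k$ pairwise incomparable positions. By Dilworth's theorem \cite{D}, a finite poset with this property is a disjoint union of at most $k-1$ chains.

On each chain we can write $\lambda_a=m\mu_a+n\nu_a$, where the integers $\mu_a$ and $\nu_a$ are nonincreasing along the chain. Indeed, the last entry has such an expression because $m,n$ are coprime, and the successive differences lie in $\Gamma$. Let $W\subset S_l$ be the subgroup preserving each chain, and put
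$$U=\sum_{\sigma\in W}z^{\sigma\mu},\qquad V=\sum_{\sigma\in W}z^{\sigma\nu},\qquad
F=\sum_{\pi\in S_l}\pi\Big(U(z_1^m,\dots,z_l^m)V(z_1^n,\dots,z_l^n)\Big).$$
The coefficients of $F$ are nonnegative, and $z^\lambda$ occurs. On each chain, a sum of $s$ entries of $m\sigma\mu+n\sigma'\nu$ is at most the sum of the first $s$ entries of $\lambda$ on that chain. Since dominance is compatible with multiplication, $F$ has top monomial $x_\lambda$.

In each summand of $F$, two of the variables $z_1,\dots,z_k$ occupy positions in the same chain. By Lemma 4.2, $\langle y_\alpha(1)x_\rho,F\rangle=0$. $\Box$

\subsection{The algebra with relations $x_ix_{i+1}\cdots x_{i+k-1}=0$}

Now let $(m,n)=(k,k+1)$. Any $k$ consecutive integers form an antichain, and there are no other antichains of this size. Indeed, in the proof of Lemma 4.1 we have $P=\Z$ and $\phi_\alpha(a+k)=\phi_\alpha(a)+k+1$. So $\phi_\alpha$ has $k-1$ successive increments equal to $1$, and each of them lowers $k\phi_\alpha(a)-(k+1)a$ by $1$.

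Thus $I_0$ is generated by $y_j^0=x_j\cdots x_{j+k-1}$, $j\in\Z$. We write $y_j(q)$ for the corresponding element (\ref{y}). It contains the monomial
$$y_j^1=y_j^0\,\frac{x_{j-k}\,x_{j+k+1}}{x_j\,x_{j+1}}$$
with coefficient $-q$.

\medskip
{\bf Theorem 4.2.} Let $\tilde y_j=y_j^0+\dots$ generate a flat shift-invariant deformation of $I_0$, and let $-q$ be the coefficient of $y_j^1$ in $\tilde y_j$. Then $\tilde y_j=y_j(q)$ for all $j$.

\medskip
We first find a relation between the $y_j(q)$, and then describe the first-order deformations.

\medskip
{\bf Lemma 4.3.} For all $j$,
\begin{equation}\label{syz}
\sum_{s\in\Z}(-1)^sq^{s(s-1)/2}\,x_{j+ks}\,y_{j+1-s}(q)=0.
\end{equation}

{\bf Proof.} The weight of $x_{j+ks}y^0_{j+1-s}$ exceeds that of $x_j\cdots x_{j+k}$ by $k(k+1)s(s-1)$. By rescaling and shifting we may therefore assume $q=1$ and $j=0$; the case $q=0$ is clear.

Consider the vectors $\gamma=(\gamma_0,\dots,\gamma_k)$ with sum $k(k+1)/2$ such that $\gamma_a\equiv a\pmod k$ and $\gamma_a\equiv\pi(a)\pmod{k+1}$ for a permutation $\pi$ of $\{0,\dots,k\}$. Interchanging $\gamma_0$ and $\gamma_k$ shows that $\sum_\gamma{\rm sign}(\pi)x_\gamma=0$.

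The terms with $\gamma_0=ks$ add up to $\pm x_{ks}y_{1-s}(1)$. To find the sign, take the vector $(ks,1-s,\dots,k-s)$. Modulo $k+1$ it is a rotation of $(0,\dots,k)$ by $s$ places, of sign $(-1)^{ks}$. To meet the conditions modulo $k$, its last $k$ entries must be rotated by $s$ places, which contributes $(-1)^{(k-1)s}$. The product is $(-1)^s$. $\Box$

\medskip
{\bf Lemma 4.4.} For $j\in\Z$, let $\varphi_j\in A$ have the bidegree of $y_j^0$ and contain neither $y_j^0$ nor $y_j^1$. If $x_j\varphi_{j+1}-x_{j+k}\varphi_j\in I_0$ for all $j$, then all $\varphi_j$ vanish.

{\bf Proof.} Fix a Laurent monomial $u\ne1$ of bidegree $(0,0)$, written in lowest terms. Let $c_j$ be the coefficient of $uy_j^0$ in $\varphi_j$, with $c_j=0$ if $uy_j^0$ has a denominator. Only finitely many $c_j$ are nonzero. Call $j$ a jump if $c_j\ne c_{j+1}$. Suppose that the sequence $(c_j)$ is nonzero. Then it has at least two jumps.

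The coefficient of $ux_j\cdots x_{j+k}$ in $x_j\varphi_{j+1}-x_{j+k}\varphi_j$ is $c_{j+1}-c_j$. So at a jump this is a monomial in $I_0$. Comparing bidegrees, we get
$$u=\frac{x_{j+ks}\,x_{j+1-s}\cdots x_{j+k-s}}{x_j\cdots x_{j+k}},\qquad s\ne0,1.$$
After cancellation the indices in the denominator form an interval. There are two cases.

{\bf 1.} If $s\ge2$, the interval ends at $j+k$. The numerator has exactly one factor to the right of it.

{\bf 2.} If $s\le-1$, the interval begins at $j$. The numerator has $\min(-s,k)$ factors to the right of it.

In each case $u$ determines $j$. Hence there are exactly two jumps: $j'$ of the first kind and $j$ of the second. Counting the factors on the right gives $s=-1$ for the second, since $k\ge2$. Thus $uy_j^0=y_j^1$ and $j'=j+1-k<j$. As $j$ is the last jump, $c_j\ne0$. This contradicts the hypothesis on $y_j^1$. $\Box$

\medskip
{\bf Proof of Theorem 4.2.} Suppose that $\Delta_j=\tilde y_j-y_j(q)$ is nonzero, and let $\varphi_j$ be its part of lowest weight. By shift invariance this weight exceeds that of $y_j^0$ by a number $e$ independent of $j$. By (\ref{syz}), the element
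$$\sum_s(-1)^sq^{s(s-1)/2}x_{j+ks}\Delta_{j+1-s}$$
lies in the ideal generated by the $\tilde y_i$. It has no terms of weight below $w(j,\dots,j+k)+e$, and its part of this weight is $x_j\varphi_{j+1}-x_{j+k}\varphi_j$. By Lemma 3.1(b) this part lies in $I_0$. Lemma 4.4 gives $\varphi_j=0$, a contradiction. $\Box$

\medskip
{\bf Remark 4.1.} The relations $y_j^{FO}$ of \cite[Theorem 5.2]{FO} are proportional to $y_j(q)$, with the same $q$. Indeed, they satisfy (\ref{syz}) by \cite[Lemmas 5.3, 5.5]{FO}. Let $c(q)$ be the coefficient of $y_j^0$ in $y_j^{FO}$. If $y_j^{FO}-c(q)y_j(q)$ were nonzero, its term $\varphi_j$ of lowest order in $q$ would satisfy $x_j\varphi_{j+1}=x_{j+k}\varphi_j$. The sequences in the proof of Lemma 4.4 would then have no jumps, so $\varphi_j=0$.

\section{Flat deformations and theta functions}

\subsection{Algebras with wheel relations}

Fix $k,r\ge2$ and $|q|<1$. In this subsection $I_0$ is generated by all monomials of degree $k$ whose indices lie among $r$ consecutive integers. Repeated indices are allowed.

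The {\em profile} of a monomial $x_\lambda$ is the nonincreasing sequence $\nu_j=\#\{a:\lambda_a\ge j\}$, $j\in\Z$. We write $x^\nu$ for the monomial with profile $\nu$, and $(|\nu|,\deg\nu)$ for its bidegree. The monomial $x^\nu$ is standard exactly when
$$\nu_j-\nu_{j+r}\le k-1\qquad\text{for all }j.$$
Such profiles are called {\em admissible}.

Write $\mu\to\nu$ if $\deg\nu=\deg\mu+1$ and $\nu-\mu$ is the indicator function of a set $J\subset\Z$. This set contains all $j\ll0$ and no $j\gg0$. Each $\nu$ has finitely many predecessors $\mu$. Fix $\eta\in\C\setminus\Q L$, put $\delta=-\eta$, and define a meromorphic function of $\kappa$ by the finite product
\begin{equation}\label{psi}
\psi_{\nu/\mu}=\prod_{\substack{i<j\\ i\notin J,\ j\in J}}
\frac{[(\mu_i-\mu_j)\delta+(j-i-1)\kappa]\;[(\nu_i-\nu_j)\delta+(j-i+1)\kappa]}
{[(\mu_i-\mu_j)\delta+(j-i)\kappa]\;[(\nu_i-\nu_j)\delta+(j-i)\kappa]}.
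\end{equation}
On formal combinations of profiles define operators
$$E_a|\mu\rangle=\sum_{\mu\to\nu,\ |\nu|=|\mu|+a}\psi_{\nu/\mu}\,|\nu\rangle,\qquad a\in\Z.$$
The symbol $\langle\nu|$ extracts the coefficient of $|\nu\rangle$.

Let $E_a^+$ act on partitions $(\mu_1,\mu_2,\dots)$ by the same formula, with $i,j\ge1$ in (\ref{psi}). Here $J$ runs over the $a$-element subsets of $\{1,2,\dots\}$ for which $\nu$ is a partition. Thus $E_0^+=1$, and $E^+_a=0$ for $a<0$. If $x^\nu$ has no negative indices, neither do its predecessors. For such $\nu$, matrix elements $\langle\nu|E_{a_1}\cdots E_{a_s}|\rho\rangle$ can be computed with the operators $E_a^+$, keeping only the entries of the profiles with $j\ge1$.

\medskip
{\bf Lemma 5.1} (compare \cite[Sections 2, 3]{DG}){\bf .} The operators $E_a^+$ commute, and so do the operators $E_a$.

{\bf Proof.} Let $T_J$ shift the variables $u_i$, $i\in J$, by $\delta$. Ruijsenaars' theorem \cite{R} states that the operators
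$$\sum_{J\subset\{1,\dots,M\},\ |J|=a}V_J(u)\,T_J,\qquad V_J(u)=\prod_{i\in J,\ j\notin J}\frac{[u_i-u_j+\kappa]}{[u_i-u_j]},$$
commute for $a=0,\dots,M$. Take $\kappa$ generic and $u_j=\mu_j\delta-j\kappa$, where $\mu$ is a partition with at most $M$ parts. If $j\notin J$, $j+1\in J$ and $\mu_j=\mu_{j+1}$ for some $j$, then $V_J(u)=0$. Otherwise adding the indicator of $J$ to $\mu$ gives a partition $\nu$, and comparison of the factors for each pair $i<j$ gives
$$V_J(u)=\psi_{\nu/\mu}\frac{K(\nu)}{K(\mu)},\qquad
K(\mu)=\prod_{1\le i<j\le M}\ \prod_{0\le s<\mu_i-\mu_j}\frac{[s\delta+(j-i+1)\kappa]}{[s\delta+(j-i)\kappa]}.$$
Since $M$ is arbitrary, the $E_a^+$ commute. The shift intertwines $E_a$ with $E_{a+1}$, and a power of it makes all indices of a given $x^\nu$ nonnegative. Hence the $E_a$ commute too. $\Box$

\medskip
We specialize $\kappa$ to $\kappa_0=\dfrac{k\eta+1}{r-1}-1$. Since $\eta\notin\Q L$, for integers $a,b$ we have
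\begin{equation}\label{res}
[a\delta+b\kappa_0]=0\quad\Longleftrightarrow\quad(a,b)\in\Z\cdot(k,r-1).
\end{equation}

{\bf Lemma 5.2.} Let $\mu\to\nu$. If $\mu$ is admissible, then $\psi_{\nu/\mu}$ is regular at $\kappa_0$. If $\nu$ is admissible and $\mu$ is not, then $\psi_{\nu/\mu}$ is regular and vanishes at $\kappa_0$.

{\bf Proof.} By (\ref{res}), a factor in the denominator of (\ref{psi}) vanishes only if $j-i=s(r-1)$ for some $s\ge1$ and the corresponding difference $\mu_i-\mu_j$ or $\nu_i-\nu_j$ equals $sk$. The zero is simple. On an interval of this length an admissible profile drops by at most $s(k-1)$. Also $\mu_i-\mu_j=\nu_i-\nu_j+1$ for all pairs in (\ref{psi}). This proves the first assertion.

Let $\nu$ be admissible and $\mu$ not. The same estimates leave only the possibility $s=1$, $\mu_i-\mu_j=k$. Consider the finite sets
$$P=\{i:\ \mu_i-\mu_{i+r-1}=k\},\qquad Z=\{i:\ \mu_i-\mu_{i+r}=k\}.$$
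The denominator vanishes to order at most $|P|$. Admissibility of $\nu$ gives $\mu_i-\mu_{i+r}\le k$ for all $i$, with equality only if $i\notin J$ and $i+r\in J$. So each $i\in Z$ contributes the vanishing factor $[k\delta+(r-1)\kappa]$ to the numerator. The set $Z$ is nonempty because $\mu$ is not admissible. If $i\in P$, then both $i$ and $i-1$ belong to $Z$. Therefore $|Z|>|P|$. $\Box$

\medskip
Let $\bar E_a$ be obtained from $E_a$ by keeping only admissible profiles and setting $\kappa=\kappa_0$. These operators commute. Indeed, for admissible $\nu,\rho$ the matrix element $\langle\nu|E_aE_b|\rho\rangle$ is a finite sum of products $\psi_{\nu/\mu}\psi_{\mu/\rho}$. By Lemma 5.2 all of them are regular at $\kappa_0$, and those with nonadmissible $\mu$ vanish there.

Let $|0\rangle$ be the profile of the monomial $1$. For admissible $\nu$ of degree $l$ we obtain a symmetric Laurent polynomial
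$$F_\nu=\sum_{\lambda\in\Z^l}\langle\nu|\bar E_{\lambda_1}\cdots\bar E_{\lambda_l}|0\rangle\,z^\lambda .$$

{\bf Theorem 5.1.} For each generator $x_\alpha$ of $I_0$ there is a unique element
$$y_\alpha=x_\alpha+(\text{a combination of standard monomials}>x_\alpha)$$
orthogonal to $F_\nu$ for all admissible $\nu$ of degree $k$. These elements generate a flat shift-invariant deformation of $I_0$.

{\bf Proof.} Let $\mu\to\nu$ and $a=|\nu|-|\mu|$. For the monomial $x^\nu$, the sum in (\ref{dom}) equals $\sum_{j>c}\nu_j$. The number of elements of $J$ greater than $c$ is $a-c$ for $c\ll0$, and it drops by at most one when $c$ increases by one. So it is always at least $\max(a-c,0)$. Hence $x^\nu\ge x_ax^\mu$. Equality holds exactly when $J=\{j:j\le a\}$, and then $\psi_{\nu/\mu}=1$. Since divisors of standard monomials are standard, $F_\nu$ has top monomial $x^\nu$, with coefficient $1$.

The equation $\langle y_\alpha,F_\nu\rangle=0$ is therefore automatic unless $x^\nu>x_\alpha$. In that case it expresses the coefficient of $x^\nu$ through those of finitely many smaller monomials. This proves existence and uniqueness. Shifting $\nu$ multiplies $F_\nu$ by $z_1\cdots z_l$, which gives shift invariance. Finally,
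$$\langle x_af,F_\nu\rangle=\sum_\mu\langle\nu|\bar E_a|\mu\rangle\,\langle f,F_\mu\rangle ,$$
so by induction all products $y_\alpha x_\rho$ are orthogonal to all $F_\nu$. Lemma 3.1(c) applies. $\Box$

\medskip
{\bf Remark 5.1.} For $q=0$, the numbers (\ref{psi}) are the coefficients in Macdonald's tableau formula \cite[Chapter VI]{M2}. In degree $k$ the $F_\nu$ are then the admissible Macdonald polynomials with parameters $e^{2\pi\ii\kappa_0},e^{2\pi\ii\delta}$. For generic $\eta$ we thus recover the relations of \cite{FJMM}, whose $k+1$ is our $k$.

\subsection{Explicit relations for $r=2$}

Let $r=2$. In bidegree $(d,k)$, where $d=ka+b$ and $0\le b<k$, the ideal $I_0$ has one generator $x_a^{k-b}x_{a+1}^b$. It is the smallest monomial of this bidegree.

Let $|q|<1$, $\eta\in\C$, and write $t^c=e^{2\pi\ii c\eta}$. Substitute $G(t^jz)$ for $x_j$ in the element $y_0(q)$ of Section 4.2. The result is $\sum_dt^{(k-1)d/2}Y_dz^d$, where
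\begin{equation}\label{Y}
\begin{gathered}
Y_d=t^{-(k-1)d/2}\sum_{\lambda\in\Z^k,\ |\lambda|=d}f(t^{\lambda_1},\dots,t^{\lambda_k})\,x_\lambda,\\
f(z_1,\dots,z_k)=\sum_{\beta\in\Omega(0,\dots,k-1)}\varepsilon(\beta)q^{p(\beta)}z^\beta .
\end{gathered}
\end{equation}
The theta series $f$ converges absolutely on $(\C^*)^k$. It is homogeneous of degree $k(k-1)/2$, so the shift takes $Y_d$ to $Y_{d+k}$. For $q=0$ the relations $Y_d=0$ are (\ref{wheel}).

By absolute convergence we may make the same substitution in (\ref{syz}) with $j=0$. Summing over $s$ gives $\sum_{i+d=M}g(t^{ki-d})t^{(k+1)d/2}x_iY_d=0$, that is,
\begin{equation}\label{syzY}
\sum_{i+d=M}[(ki-d)\eta]\,x_iY_d=0,\qquad M\in\Z.
\end{equation}

Assume for the moment that $\eta\notin\Q L$. Then $\delta=-\eta$ and $\kappa_0=k\eta$. Define polynomials $H_d(x_1,\dots,x_d)$, with coefficients entire in $\kappa$, by $H_0=1$ and
\begin{equation}\label{W}
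\sum_{i+d=M,\ i,d\ge0}[i\kappa+d\delta]\,x_iH_d=0,\qquad M\ge1,
\end{equation}
where $x_0=1$. Up to signs, this is the Wronski relation of Noumi and Sano \cite{NS}. The coefficient $h_d$ of $x_1^d$ in $H_d$ satisfies
\begin{equation}\label{h}
h_0=1,\qquad [d\delta]\,h_d+[(d-1)\delta+\kappa]\,h_{d-1}=0.
\end{equation}
Let $Y_d^+$ be obtained from $Y_d$ by setting $x_0=1$ and $x_j=0$ for $j<0$. It is zero for $d<0$. Comparing (\ref{syzY}) with (\ref{W}), we find
\begin{equation}\label{YH}
Y_d^+=f(1,\dots,1)\,H_d\big|_{\kappa=k\eta},\qquad d\ge0.
\end{equation}

{\bf Lemma 5.3.} We have $f(1,\dots,1)\ne0$. For every $\eta\in\C$ and $0\le b<k$, the coefficient of $x_a^{k-b}x_{a+1}^b$ in $Y_{ka+b}$ is $f(1,\dots,1)B_b(\eta)$, where $B_b$ is the entire function
$$B_b(\eta)=\prod_{s=1}^b\frac{[(k+1-s)\eta]}{[s\eta]}.$$

{\bf Proof.} Suppose that $f(1,\dots,1)=0$, and take $\eta$ real and irrational. By (\ref{YH}), every monomial in every $Y_d$ has a negative index. Shifting, we conclude that all $Y_d$ vanish. Then the symmetrization of $f$ vanishes at all points $(t^{\lambda_1},\dots,t^{\lambda_k})$, which are dense in the unit torus. This is impossible, because it contains $z_2z_3^2\cdots z_k^{k-1}$ with nonzero coefficient.

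For the second assertion, shift to $a=0$. It then follows from (\ref{h}) and (\ref{YH}) if $\eta\notin\Q L$, and by continuity in general. $\Box$

\medskip
{\bf Lemma 5.4.} If $\eta\notin\Q L$, then $\langle Y_d,F_\nu\rangle=0$ for all $d$ and all admissible $\nu$ of degree $k$.

{\bf Proof.} We claim that, for generic $\kappa$,
\begin{equation}\label{row}
H_d(E_1^+,\dots,E_d^+)|0\rangle=h_d\,|(d)\rangle ,
\end{equation}
where $(d)$ is the partition with one row. By (\ref{W}) it suffices to check that
$$\sum_{i+d=M}[i\kappa+d\delta]\,h_d\,E_i^+|(d)\rangle=0,\qquad M\ge1.$$
Only the hooks $(d,1^i)$ with $d\ge1$, $d+i=M$ occur here. Such a hook occurs in $E_{i+1}^+|(d-1)\rangle$ with coefficient $1$. It also occurs in $E_i^+|(d)\rangle$, where the product (\ref{psi}) telescopes to
$$\frac{[d\delta]\;[(d-1)\delta+(i+1)\kappa]}{[d\delta+i\kappa]\;[(d-1)\delta+\kappa]}.$$
The two contributions cancel by (\ref{h}). This proves (\ref{row}).

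Now shift $\nu$ so that the smallest index of $x^\nu$ is $0$. Then $\nu_1\le k-1$. By admissibility the largest index is at least $2$, so the partition $(\nu_1,\nu_2,\dots)$ has at least two rows. Hence $\langle\nu|H_d(E^+)|0\rangle=0$ for generic $\kappa$.

Any matrix element $\langle\nu|E^+_{a_1}\cdots E^+_{a_s}|0\rangle$ involves only partitions with all parts at most $k-1$. By (\ref{res}), none of its denominators vanishes at $\kappa_0$. We may therefore set $\kappa=\kappa_0$, and (\ref{YH}) gives $\langle\nu|Y_d^+(E^+)|0\rangle=0$. This number equals $\langle Y_d,F_\nu\rangle$, because all profiles of degree less than $k$ are admissible. $\Box$

\medskip
{\bf Theorem 5.2.} Let $|q|<1$, and let $\eta\in\C$ satisfy $B_b(\eta)\ne0$ for $0<b<k$. Then the elements (\ref{Y}) generate a flat deformation of the ideal generated by $x_a^{k-b}x_{a+1}^b$, $a\in\Z$, $0\le b<k$.

{\bf Proof.} By Lemma 5.3 we can divide each $Y_d$ by the coefficient of its smallest monomial, obtaining a triangular deformation $I$. If $\eta\notin\Q L$, Lemma 5.4 identifies it with the deformation of Theorem 5.1. The equality of dimensions then holds for every $N$.

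In general, the image of $I$ in $(A/C_N)_{d,l}$ is spanned by finitely many vectors depending continuously on $\eta$. The set $\C\setminus\Q L$ is dense, and rank cannot increase in a limit. So the dimension of the quotient is at least that for $I_0$. Lemma 3.1(a) gives the opposite inequality. $\Box$

\medskip
{\bf Remark 5.2.} For $k=2$ this proves Conjecture 5.1 of \cite{FO}. With $\tilde q=1$, and with their $t$ equal to our $t^{1/2}$, the elements $y_{1,i},y_{2,i}$ of that conjecture are $2Y_{2i},2Y_{2i+1}$. Other values $\tilde q\ne0$ are obtained by rescaling, and $\tilde q=0$ gives $I_0$. Our only condition is that the coefficient of $x_ix_{i+1}$ be nonzero. It cannot be omitted: for $t=-1$ all $Y_d$ with odd $d$ vanish.

\subsection{Fermionic case}

Replace the $x_i$ by anticommuting variables $\xi_i$. The definitions of Section 2 and Lemma 3.1, with its proof, remain valid if monomials are taken up to sign and the Laurent polynomials are skew-symmetric.

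Fix $2\le k\le n$. Let $I_0$ be generated by the monomials $\xi_\alpha$ with $\alpha_1<\dots<\alpha_k<\alpha_1+n$. Put
\begin{equation}\label{ferm}
y_\alpha=\sum_{\beta\in\alpha+n\Z^k,\ |\beta|=|\alpha|}q^{(w(\beta)-w(\alpha))/2n}\,\xi_{\beta_1}\cdots\xi_{\beta_k}.
\end{equation}

{\bf Theorem 5.3.} For every $q\in\C$ the elements (\ref{ferm}) generate a flat deformation of $I_0$.

{\bf Proof.} If $\beta\ne\alpha$ in (\ref{ferm}), then $\beta_i\ge\alpha_i+n$ and $\beta_j\le\alpha_j-n$ for some $i,j$. Hence $\beta_i-\beta_j>n$. Replacing this pair by $(\beta_i-n,\beta_j+n)$ lowers the monomial, and lowers its weight by a positive multiple of $2n$. So the deformation is triangular and the exponents of $q$ are nonnegative integers. As before, it is enough to treat $q=1$.

Let $\xi_\lambda$ be standard, with $\lambda_1>\dots>\lambda_l$. This means that $\lambda_a-\lambda_{a+k-1}\ge n$. Divide the positions into classes modulo $k-1$. On a class $B$ with $s$ elements we have $\lambda|_B=n(s-1,\dots,1,0)+\mu$ with $\mu$ nonincreasing. In the variables of this class, the polynomial
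$$\prod_{a<b,\ a,b\in B}(z_a^n-z_b^n)\cdot\sum_{\sigma\in S_s}z^{\sigma\mu}$$
is skew-symmetric with top monomial $\xi_{\lambda|_B}$. Let $F$ be the skew-symmetrization of the product of these polynomials over all classes. All its monomials are $\le\xi_\lambda$, and only top monomials of the factors contribute to $z^\lambda$. Since the $\lambda_a$ are distinct, the contributing permutations preserve the classes, and their contributions are equal. Thus $F$ has top monomial $\xi_\lambda$.

There are at most $k-1$ classes, so $F$ vanishes when $z_1^n=\dots=z_k^n$. On the other hand, $\langle y_\alpha\xi_\rho,F\rangle$ is the coefficient of $z^{|\alpha|}z_{k+1}^{\rho_1}\cdots z_l^{\rho_{l-k}}$ in
$$n^{-k}\sum_{\omega_1^n=\dots=\omega_k^n=1}\omega_1^{-\alpha_1}\cdots\omega_k^{-\alpha_k}\,F(\omega_1z,\dots,\omega_kz,z_{k+1},\dots,z_l).$$
It is therefore zero, and Lemma 3.1(c) applies. $\Box$

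\medskip
{\bf Remark 5.3.} The case $n=k$ proves Conjectures 5.2 and 5.3 of \cite{FO}. Here $\alpha=(i,\dots,i+k-1)$. For $|q|<1$, Macdonald's identity of type $A_{k-1}$ \cite{M1} reads
$$z^\alpha\prod_{a<b}g(z_a/z_b)=\prod_{s\ge1}(1-q^s)^{(k-1)(k-2)/2}\sum_\beta q^{(w(\beta)-w(\alpha))/2k}\det\big(z_b^{\beta_a}\big),$$
with $\beta$ as in (\ref{ferm}). The functional realization of \cite{FO} identifies $\xi_\beta$ with $\det(z_b^{\beta_a})$, and the left side is the relation in Conjecture 5.3. So that relation is a nonzero multiple of (\ref{ferm}). For $k=2$, formula (\ref{ferm}) becomes $\sum_{s\ge0}(-1)^sq^{s(s+1)/2}\xi_{i-s}\xi_{i+s+1}$, the relation in Conjecture 5.2.

\section{Conclusion and outlook}

We have classified flat deformations only for $(m,n)=(k,k+1)$. It is natural to ask whether Theorem 4.1 gives all shift-invariant flat deformations for other $m,n,k$, and which semigroups with more than two generators admit a similar theorem.

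For $r>2$ the relations in Theorem 5.1 are given by a recursion. We have not found a closed formula, nor decided which of these algebras are isomorphic. When $k$ and $r-1$ are coprime, we expect the relations to come from substituting $G(t^jz)$ for $x_j$ in (\ref{y}), with $(m,n)=(k,k+r-1)$ and a suitable $t$. Theorem 5.2 confirms this for $r=2$.

\begin{thebibliography}{99}

\bibitem{DG} J. F. van Diejen, T. G\"orbe, Elliptic Ruijsenaars difference operators, symmetric polynomials, and Wess--Zumino--Witten fusion rings, arXiv:2106.14919.

\bibitem{D} R. P. Dilworth, A decomposition theorem for partially ordered sets, Ann. of Math. 51 (1950), 161--166.

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials, arXiv:math/0209042.

\bibitem{FO} B. Feigin, A. Odesskii, Functional equations in algebra, arXiv:1709.00750; published as Flat deformations of algebras and functional equations, J. Comb. Algebra 3 (2019), 215--236.

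\bibitem{FS} B. Feigin, A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem{LS} A. Linshaw, B. Song, Standard monomials and invariant theory for arc spaces I: general linear group, arXiv:2108.06864.

\bibitem{M1} I. G. Macdonald, Affine root systems and Dedekind's $\eta$-function, Invent. Math. 15 (1972), 91--143.

\bibitem{M2} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{MMZ} A. Mironov, A. Morozov, Y. Zenkevich, Duality in elliptic Ruijsenaars system and elliptic symmetric functions, arXiv:2103.02508.

\bibitem{NS} M. Noumi, A. Sano, An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$, arXiv:2012.03135.

\bibitem{R} S. N. M. Ruijsenaars, Complete integrability of relativistic Calogero--Moser systems and elliptic function identities, Comm. Math. Phys. 110 (1987), 191--213.

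\bibitem{SoS} F. Sottile, B. Sturmfels, A sagbi basis for the quantum Grassmannian, J. Pure Appl. Algebra 158 (2001), 347--366.

\bibitem{St} B. Sturmfels, Gr\"obner bases and Stanley decompositions of determinantal rings, Math. Z. 205 (1990), 137--144.

\bibitem{SS} B. Sturmfels, S. Sullivant, Combinatorial secant varieties, arXiv:math/0506223.

\end{thebibliography}

\end{document}
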